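\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,geometry}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\T}{\mathbb T}

\begin{document}
\title[Nodal sets under a lower Ricci bound]{Nodal sets of eigenfunctions under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lower bound in Yau's nodal set conjecture fails on compact $\RCD(K,N)$ spaces. Green's formula bounds the size of the nodal set at frequency $\lambda$ from below by $c\lambda^{1-N}$. For every $\epsilon>0$ and all large $N$, we construct a space with a sequence of eigenfunctions whose nodal sets have size at most
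$$\lambda^{-(1-\epsilon)N}.$$
The construction also shows that weak unique continuation fails on $\RCD$ spaces.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the nodal sets
$$Z_\lambda=\{x\in X\mid u_\lambda(x)=0\}$$
of real eigenfunctions
$$-\Delta u_\lambda=\lambda^2u_\lambda,\qquad \lambda>0,\qquad \|u_\lambda\|_{L^2}=1,$$
on a compact $\RCD(K,N)$ space $(X,d,\mm)$. This class contains the closed manifolds with $\Ric\geq K$ and dimension at most $N$, together with their compact measured Gromov--Hausdorff limits. The total variation $|Df|(X)$ of a function $f$ is the infimum of $\liminf\int \operatorname{lip}f_j\,d\mm$ over Lipschitz functions $f_j\to f$ in $L^1$. As in \cite{CF}, the nodal set is measured by the perimeter
$$|Z_\lambda|:=|D\mathbf 1_{\{u_\lambda>0\}}|(X).$$
On a Riemannian manifold this is the hypersurface measure of $Z_\lambda$.

We recall what is known on a fixed smooth manifold of dimension $n$. The lower bound conjectured by Yau is
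\begin{equation}\label{yau}
|Z_\lambda|\geq c\lambda .
\end{equation}
Donnelly and Fefferman \cite{DF} proved it for analytic metrics, and Logunov \cite{Log} proved it for smooth ones. Both proofs rest on quantitative unique continuation. The weaker bound $c\lambda^{(3-n)/2}$ of Colding and Minicozzi \cite{CM} does not. It also follows from Green's formula on the nodal domains, by the method of Dong \cite{D}, Sogge--Zelditch \cite{SZ} and Hezari--Sogge \cite{HS}. Wang and Zhu \cite{WZ} carried this method over to the Dirichlet-to-Neumann operator. They compare the test functions $1$ and $\sqrt{1+|\nabla u|^2}$, and they need only integral bounds for $u$ and its derivatives.

Much less is known under a lower Ricci bound alone. Cavalletti and Farinelli \cite{CF} obtained $|Z_\lambda|\geq c\lambda^{1-N}$ up to a logarithm. De Ponti and Farinelli \cite{DPF} removed the logarithm, by proving $|Z_\lambda|\geq c\lambda\|u_\lambda\|_{L^1}/\|u_\lambda\|_{L^\infty}$. As far as we know, it has been open whether (\ref{yau}) holds on $\RCD(K,N)$ spaces, and even whether $|Z_\lambda|$ can tend to zero.

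The argument of \cite{WZ} adapts to these spaces and strengthens the inequality of \cite{DPF}. Write $K_-=\max(-K,0)$.

\begin{theorem}\label{th1}
On a compact $\RCD(K,N)$ space,
$$|Z_\lambda|\geq \frac{\lambda^2\|u_\lambda\|_{L^1}^2}{32\sqrt{\lambda^2+K_-}}\geq c\lambda^{1-N},$$
where $c>0$ depends only on the space.
\end{theorem}

Our main result is that this exponent is asymptotically the true one. In particular, (\ref{yau}) is false.

\begin{theorem}\label{th2}
Let $0<\epsilon<1$ and $N\geq N_0(\epsilon)$. There is a compact $\RCD(-1,N)$ space with eigenfunctions $u_{\lambda_j}$, $\lambda_j\to\infty$, such that
$$|Z_{\lambda_j}|\leq\lambda_j^{-(1-\epsilon)N}.$$
\end{theorem}

The proof also shows that dimension, diameter and a lower Ricci bound do not control the volume-normalized constant in Logunov's theorem.

\begin{corollary}\label{cor}
For every integer $N\geq N_0(\epsilon)$ there are closed smooth $N$-manifolds $M_j$, with $\Ric\geq-1$ and uniformly bounded diameters, and eigenfunctions on them with $\lambda_j\to\infty$ and
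$$H^{N-1}(Z_{\lambda_j})\leq\lambda_j^{-(1-\epsilon)N}\operatorname{Vol}(M_j).$$
\end{corollary}

A related problem is unique continuation itself. Deng and Zhao \cite{DZ1}, \cite{DZ2} showed that its strong form can fail on $\RCD(K,N)$ spaces. They proved the weak form for $N=2$ and left it open in general. A shorter version of our construction gives a negative answer.

\begin{theorem}\label{th3}
There is a compact $\RCD(-1,8)$ space $X$ with an eigenfunction $u_\lambda$ that vanishes on a ball. Hence the nonzero harmonic function $e^{\lambda t}u_\lambda$ on $X\times\mathbb R$ vanishes on an open set.
\end{theorem}

Green's formula fixes the flux of $\nabla u_\lambda$ through the nodal set, so a small nodal set must be very steep. To prove Theorem \ref{th2}, we make $u_\lambda$ almost constant on most of the space and let the flux leave through many tiny sinks. The sinks are hidden under much larger oscillating waves, which are confined to thin channels. The point is that such channels cost almost no Ricci curvature.

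Several ingredients come from earlier work. Passing a solution from one frequency to the next is the idea of Pli\'s \cite{P}, Miller \cite{Mi} and Filonov \cite{F}. Curvature under a time change was computed by Sturm \cite{S}. Warping factors are used to compensate for negative curvature by Kasue--Washio \cite{KW}, Pan--Wei \cite{PW} and Hupp--Naber--Wang \cite{HNW}. Our method needs $N$ to exceed the dimension of the underlying torus, and it says nothing about noncollapsed spaces. It also does not give the exact exponent for a fixed $N$.

\section{Preliminaries}
We begin with the known facts that will be used.

\begin{lemma}\label{lem1}
\emph{(a)} \cite{EKS} A closed weighted manifold $(M^n,g,e^{-V}dv_g)$ is an $\RCD(K,N)$ space if $N>n$ and
$$\Ric_N:=\Ric+\nabla^2V-\frac{dV\otimes dV}{N-n}\geq Kg.$$

\emph{(b)} \cite{G}, \cite{DGP} On an $\RCD(K,N)$ space, if $u\in D(\Delta)$, then $|\nabla u|\in W^{1,2}$ and $\int|\nabla|\nabla u||^2\leq\int(\Delta u)^2-K\int|\nabla u|^2$.

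\emph{(c)} \cite{JLZ} The heat kernel of a compact $\RCD(K,N)$ space is at most $C\max(1,t^{-N/2})$.

\emph{(d)} \cite{GMS}, \cite{AH} A sequence of $\RCD(K,N)$ spaces with bounded diameters, and with masses bounded above and below, subconverges to a compact $\RCD(K,N)$ space. Normalized eigenfunctions with bounded eigenvalues subconverge uniformly to a normalized eigenfunction with the limiting eigenvalue. The total variation is lower semicontinuous along uniformly convergent sequences of functions.
\end{lemma}

Our spaces are limits of weighted tori. Let
$$\M=\T^m\times(\mathbb R/2\pi\mathbb Z)^{I+1},\qquad \T^m=\mathbb R^m/\mathbb Z^m,\qquad m\geq5,$$
with coordinates $(x,\theta_0,\dots,\theta_I)$. Put
$$n=m+I+1,\qquad p=m-4,\qquad A=\frac{4n^2}{N-n},$$
and assume $1\leq N-n\leq n$. On $\M$, the symbols $\nabla$, $\dist$ and $H^{n-1}$ refer to the flat metric. Also $\Delta_x$ is the flat Laplacian in $x$, and $\partial_i=\partial/\partial\theta_i$.

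A \emph{datum} consists of smooth functions $\beta_0,\dots,\beta_I,h\geq0$ on $\T^m$ and a smooth function $\psi$ on $\M$ with $|\psi|\leq1/4$. Put $w=h+\psi$, $\rho=e^{2w}$, $a_i=e^{-2\beta_i}$, and
$$g_0=dx^2+\sum e^{2\beta_i}d\theta_i^2,\qquad g=\rho g_0,\qquad \mm=\rho\,dx\,d\theta .$$
The Laplacian of $(\M,g,\mm)$ is $\rho^{-1}L$, where $L=\Delta_x+\sum a_i\partial_i^2$. So eigenfunctions are the solutions of
$$\LL u:=Lu+\lambda^2\rho u=0 .$$
The curvature is controlled by the function
\begin{align*}
\DD={}&\max_{0\leq t\leq1}\big(\Delta_x(h+t\psi)+A|\nabla(h+t\psi)|^2\big)\\
&+\sum|\partial_i^2\psi|+\sum(\Delta_x\beta_i)_++4\Big(\sum|\nabla\beta_i|\Big)^2 .
\end{align*}

\begin{lemma}\label{lem2}
We have $\Ric_N\geq-2\DD_+\,g$ and $\mm(\M)\geq1$. The diameter and the mass are bounded above in terms of $n$ and $\int(e^{2mh}+\sum\beta_i)\,dx$.
\end{lemma}
\begin{proof}
Let $V_0=\sum\beta_i$, so that $dx\,d\theta=e^{-V_0}dv_{g_0}$. The warped product formulas give
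$$\Ric_{g_0}+\nabla^2_{g_0}V_0=-\sum d\beta_i\otimes d\beta_i-\sum(\Delta_x\beta_i)e^{2\beta_i}d\theta_i^2 .$$
We have $\mm=e^{-V}dv_g$ with $V=V_0+(n-2)w$. In the conformal change formulas the Hessian of $w$ cancels, and
\begin{align*}
\Ric_g+\nabla_g^2V={}&\Ric_{g_0}+\nabla^2_{g_0}V_0-(Lw)g_0\\
&-(n-2)\,dw\otimes dw-dw\otimes dV_0-dV_0\otimes dw .
\end{align*}
Subtract $dV\otimes dV/(N-n)$ and put $B=\sum|\nabla\beta_i|$. Since $a_i\leq1$, the quadratic terms are bounded by $g_0$ times
$$B^2+n|\nabla w|^2+2B|\nabla w|+\frac{(B+n|\nabla w|)^2}{N-n}\leq4B^2+A|\nabla w|^2 .$$
Thus $\Ric_N\geq-\DD g_0$. The first two claims follow from $\rho\geq1/2$.

The $x$-gradient of a $g$-distance function is at most $2e^h$. Hence Morrey's inequality bounds the diameter of each slice $\T^m\times\{\theta\}$. Over some $x$ the functions $h$ and $\beta_i$ are all bounded, and then so is the fibre. The bound for the mass is immediate.
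\end{proof}

Next we define the channels. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|,|\chi''|\leq10$. Let $r\leq R\leq\ell/20$. Let $\Gamma\subset\T^m$ be a point, or the union of all lines of the coordinate grid of mesh $\ell$, or a union of $\ell$-separated segments of parallel lines of this grid.

For each of these pieces let $D$ be $r^2$ plus the squared distance to the piece. For a segment, first mollify the longitudinal distance at scale $r$; it remains convex and $1$-Lipschitz. In all cases $D$ is smooth near the piece, $|\nabla D|^2\leq4D$ and $\Delta_xD\geq2(m-1)$. Since $p=m-4$,
$$\Delta_xD^{-p/2}\leq-pD^{-p/2-1},\qquad|\nabla D^{-p/2}|\leq pD^{-(p+1)/2}.$$
Summing over the pieces, define
$$G=1+\sum\chi(32D/\ell^2)\,(9R^2/D)^{p/2}.$$
At most $m$ terms are nonzero at any point. Each term $f$ satisfies $\Delta_xf+\ell^{-1}|\nabla f|\leq0$ where $32D\leq\ell^2$. It follows that
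\begin{gather}
\Delta_xG+\ell^{-1}|\nabla G|\leq C\ell^{-2}(R/\ell)^p,\qquad\|G-1\|_{W^{1,1}}\leq C\ell^{-1}(R/\ell)^p,\label{G1}\\
G\approx1+\Big(\frac R{r+\dist(x,\Gamma)}\Big)^p,\qquad|\nabla\log G|\leq C/r .\label{G2}
\end{gather}
To \emph{open a channel} of strength $\nu$ along $\Gamma$ in the $i$-th circle is to replace $\beta_i$, $h$, $\psi$ by
$$\beta_i+\nu\log G,\qquad h+\eta\log G,\qquad\chi(\log G)\psi,\qquad\text{where }\eta=16\nu^2 .$$

\begin{lemma}\label{lem3}
Assume $\eta\leq1/(4A)$ and $|\psi|\leq\eta/80$. Assume that the gradients of the datum are at most $c/\ell$ on $\supp(G-1)$, where $c=c(n,A,\nu)>0$ is small. Then opening the channel increases $\DD$ by at most $C\ell^{-2}(R/\ell)^p$.
\end{lemma}
\begin{proof}
Let $\Phi=\log G$ and $\varepsilon=C\ell^{-2}(R/\ell)^p$. By (\ref{G1}),
$$\Delta_x\Phi\leq-|\nabla\Phi|^2-\ell^{-1}|\nabla\Phi|+\varepsilon .$$
Fix $t\in[0,1]$ and let $\eta'=\eta+t\chi'(\Phi)\psi\in[7\eta/8,9\eta/8]$. In the new expression for $\DD$, the terms without derivatives of $\Phi$ are bounded by the old $\DD$, since $t\chi(\Phi)\in[0,1]$. The other terms are at most
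$$\eta'\Delta_x\Phi+\Big(\frac\eta8+A\eta'^2+4\nu^2\Big)|\nabla\Phi|^2+\frac{Cc}{\ell}|\nabla\Phi|+\nu\varepsilon .$$
The bracket is less than $7\eta/8$. For small $c$ the sum is therefore at most $(2\eta+\nu)\varepsilon$.
\end{proof}

The amplitudes of our waves will be positive solutions of Schr\"odinger equations on $\T^m$.

\begin{lemma}\label{lem4}
\emph{(a)} Let $U>0$ solve $\Delta_xU=WU$ in $B=B(x,t)$. Then
$$|\nabla\log U(x)|\leq C\big(t^{-1}+\sup\nolimits_B|W|^{1/2}\big).$$
If $W\geq k^2$ in $B$, then $U(x)\leq Ce^{-kt/\sqrt m}\sup_BU$.

\emph{(b)} Let $1\leq W\leq k^2$ on $\T^m$, and let $\delta\leq1/k$ be small. Let $S\neq\emptyset$ be a $2\delta$-separated set, and put $\sigma=\sum_{z\in S}\chi(2|x-z|/\delta)$. The solution of $-\Delta_xU+WU=\sigma$ satisfies $0<U\leq1$. Moreover, $U\geq c\delta^2$ within $10\delta$ of $S$, and
$$|\nabla\log U|\leq C\big(k+(\delta+\dist(x,S))^{-1}\big).$$
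\end{lemma}
\begin{proof}
For (a), rescale the ball of radius $\min(t,\sup|W|^{-1/2})$ and use Harnack's inequality and the interior gradient estimate. For the decay, compare $U(y)$ with $\sum_j\cosh k(y_j-x_j)$.

In (b), the maximum principle gives $0<U\leq1$. Since $-\Delta_xU+\delta^{-2}U\geq\sigma$, comparison with the Dirichlet problem in $B(z,20\delta)$ gives the lower bound. Then $\sigma/U\leq C\delta^{-2}$, and (a) applies with the potential $W-\sigma/U$.
\end{proof}

In our applications $\delta^{-1}$ and each $C^j$ norm of $W$ are bounded by powers of a large parameter $s$. Interior estimates on balls of radius $\delta$ then give
\begin{equation}\label{der}
|\partial^\gamma U|\leq s^{C_\gamma}U\qquad\text{for every }\gamma .
\end{equation}

The last lemma absorbs a small error into $\rho$ without moving the nodal set. Let $\LL u=F$, and suppose that $q=u^2+|du|_{g_0}^2$ is positive on $\supp F$. Put $y=F/(2q)$, extended by zero, and
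$$Y=2yu-u\LL y-4\langle dy,du\rangle_{g_0}-2yLu,\qquad \tilde u=(1-yu)u,\qquad\tilde\rho=\rho-\frac Y{\lambda^2(1-yu)} .$$

\begin{lemma}\label{lem5}
If $|yu|<1$, then $L\tilde u+\lambda^2\tilde\rho\tilde u=0$. Suppose that at a point of $\supp F$, for some numbers $E>0$ and $s\geq2$:
\begin{itemize}
\item $\lambda^{\pm1}$, $E^2/q$, and the derivatives of order $\leq j+3$ of $a_i$, $\rho^{\pm1}$, $u/E$ are at most $s^{C_1}$;
\item the derivatives of order $\leq j+2$ of $F/E$ are at most $\varepsilon$.
\end{itemize}
Then at that point the derivatives of order $\leq j$ of $yu$ and of $\log(\tilde\rho/\rho)$ are at most $s^{C_2}\varepsilon$, provided $s^{C_2}\varepsilon\leq1/2$. Here $C_2=C_2(n,j,C_1)$.
\end{lemma}
\begin{proof}
We have
$$\LL(yu^2)=u^2\LL y+4u\langle dy,du\rangle_{g_0}+2yuLu+2y|du|_{g_0}^2 .$$
Since $F=2yq$, this gives $\LL\tilde u=uY$, which is the stated equation. The quantities $yu$ and $Y$ are unchanged when $u$ and $F$ are divided by $E$, and they are linear in $y$. The bounds follow from the product and chain rules.
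\end{proof}

\section{Lower bounds of nodal sets}
In this section $X$ is a compact $\RCD(K,N)$ space, $u=u_\lambda$ and $D_+=\{u>0\}$. We use Green's formula in a form that needs no traces on $Z_\lambda$. For bounded $f\in W^{1,2}$, write
$$\dv(f\nabla u)=f\Delta u+\langle\nabla f,\nabla u\rangle\in L^1 .$$
If $\zeta$ is Lipschitz and $0\leq\zeta\leq1$, then $\int\zeta\dv(f\nabla u)=-\int f\langle\nabla\zeta,\nabla u\rangle$. Letting $\zeta\to\mathbf 1_{D_+}$ gives
\begin{equation}\label{green}
\Big|\int_{D_+}\dv(f\nabla u)\,d\mm\Big|\leq\|f\nabla u\|_{L^\infty}\,|Z_\lambda| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
The first test function is $f\equiv1$. Since $u$ has mean zero,
\begin{equation}\label{flux}
-\int_{D_+}\dv(\nabla u)\,d\mm=\frac{\lambda^2}2\|u\|_{L^1}.
\end{equation}
The second is $f=(1+\tau^{-2}|\nabla u|^2)^{-1/2}$ with $\tau>0$. It satisfies
$$f|\nabla u|\leq\tau,\qquad 0\leq1-f\leq|\nabla u|/\tau,\qquad|\nabla f|\leq|\nabla|\nabla u||/\tau .$$
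Put $\Lambda=\sqrt{\lambda^2+K_-}$. By Cauchy--Schwarz and Lemma \ref{lem1}(b),
$$\int|\dv(f\nabla u)-\dv(\nabla u)|\leq\frac1\tau\int|\nabla u|\big(|\Delta u|+|\nabla|\nabla u||\big)\leq\frac{2\lambda^2\Lambda}\tau .$$
Together with (\ref{green}) and (\ref{flux}), this yields
$$\frac{\lambda^2}2\|u\|_{L^1}\leq\tau|Z_\lambda|+\frac{2\lambda^2\Lambda}\tau .$$
The choice $\tau=8\Lambda/\|u\|_{L^1}$ gives the first inequality. The positive eigenvalues are bounded away from zero, so Lemma \ref{lem1}(c) at time $\lambda^{-2}$ gives $\|u\|_{L^\infty}\leq C\lambda^N\|u\|_{L^1}$. Hence $1\leq C\lambda^N\|u\|_{L^1}^2$, which is the second inequality.
\end{proof}

\section{Eigenfunctions with small nodal sets}
We first add one eigenfunction with a small nodal set to a given torus. We then show that the earlier eigenfunctions survive, and pass to the limit.

Fix an integer $b\geq\max(1000,4/\epsilon)$, and put
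$$I=\Big\lfloor\frac N{b+2}\Big\rfloor,\quad m=bI,\quad\nu_0=\frac{2b^2}p,\quad\nu_1=\dots=\nu_I=\frac3p,\quad\eta_i=16\nu_i^2 .$$
If $N$ is large in terms of $b$, then
\begin{equation}\label{par}
2\leq N-n\leq n,\quad\eta_i\leq\frac1{4A},\quad4m\sum\eta_i\leq1,\quad m-I-5b>(1-\epsilon)N .
\end{equation}
Indeed, $A\eta_i\to0$ and $4m\sum\eta_i\to576/b$ as $N\to\infty$. Call a datum \emph{admissible} if
$$\DD<1/2,\qquad|\psi|<p^{-2},\qquad\int\Big(e^{4mh}+\sum\beta_i\Big)dx<2 .$$
The zero datum is admissible.

\begin{proposition}\label{prop1}
Let $(\beta,h,\psi)$ be admissible. For every large even integer $s$ there is an admissible datum $(\beta^s,h^s,\psi^s)$ with a simple eigenvalue $\lambda^2$, $0<\lambda\leq Cs$, whose eigenfunction $u$ has $0$ as a regular value and satisfies
$$\int_{\{u=0\}}e^{h^s}dH^{n-1}\leq s^{-(m-I-5b)} .$$
\end{proposition}
\begin{proof}
Constants may depend on $b$, $N$ and the given datum, but not on $s$. A large number $\kappa>b$ will be fixed in Step 6. Exponents written as $s^C$ do not depend on $\kappa$.

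\smallskip
\emph{Step 1. The channels.} Put
\begin{align*}
\ell_0&=s^{-1/2},&R_0&=s^{-1+1/b},&r_0&=s^{-1},&k_0&=s^{2b+1},\\
\ell_i&=s^{-bi},&R_i&=s^{-3}\ell_i,&r_i&=s^{-b/2}R_i,&k_i&=s^{2b+1}/R_i\qquad(1\leq i\leq I).
\end{align*}
Also put
$$r_*=s^{-1+1/(2b)},\qquad T=k_0r_*=s^{2b+1/(2b)},\qquad\delta=s^{-2m^2}.$$
Let $\Gamma_0=\{0\}$. For $i\geq1$, let $\Gamma_i$ be the union of the lines of the grid of mesh $\ell_i$. Write $d_i=\dist(x,\Gamma_i)$.

For $i=0,\dots,I$ in turn, open a channel of strength $\nu_i$ along $\Gamma_i$ in the $i$-th circle, with parameters $\ell_i,R_i,r_i$. Call its profile $G_i$. Before the $i$-th channel, the gradients of the datum are $O(1)$ if $i=0$ and $O(1/r_{i-1})$ otherwise. In both cases they are $o(1/\ell_i)$. Since $\ell_i^{-2}(R_i/\ell_i)^p\to0$, Lemma \ref{lem3} shows that $\DD$ increases by $o(1)$.

This defines $\beta^s$ and $h^s$. By (\ref{par}) and the weighted arithmetic--geometric mean inequality,
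\begin{equation}\label{amgm}
1\leq e^{4m(h^s-h)}\leq1+\sum(G_i-1).
\end{equation}
By (\ref{G1}), the new datum is admissible, with a margin independent of $s$.

Until Step 6, let $a_i$, $\rho$, $\LL$ refer to this datum, and put $\bar\rho=e^{2h^s}$. All derivatives of $a_i^{\pm1}$ and $\rho^{\pm1}$ are $O(s^C)$. By (\ref{G2}) and (\ref{amgm}),
\begin{equation}\label{rho}
1\leq\bar\rho\leq Cs^{b/4},\qquad|\partial_\theta^\gamma\rho|\leq C_\gamma\bar\rho .
\end{equation}
Where $d_i\leq2R_i$ we have $G_i\geq(9/5)^{p/2}\geq e^2$. Hence
\begin{equation}\label{frozen}
\rho=\bar\rho\quad\text{on each set }\{d_i\leq2R_i\}.
\end{equation}

\emph{Step 2. The eigenvalue and the first wave.} Let $\mu^2$ be the minimum of
$$\int_{\T^m}\big(|\nabla f|^2+k_0^2a_0f^2\big)\Big/\int_{\T^m}\bar\rho f^2 .$$
By (\ref{G2}), $k_0\sqrt{a_0}$ is at least $cs$ everywhere, at most $Cs$ on $B(0,r_0)$, and at least $cs^{b+1}$ outside $B(0,r_*)$. Thus $s^{-b}\leq\mu^2\leq Cs^2$. Outside $B(0,r_*)$ we have $k_0^2a_0\geq2\mu^2\bar\rho$. So a minimizer has at least half of $\int\bar\rho f^2$ inside that ball.

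By comparison with the flat Rayleigh quotient, $-\rho^{-1}L$ has at most $s^C$ eigenvalues below $\mu^2+1$. Choose
$$\lambda^2\in[\mu^2-2s^{-\kappa},\,\mu^2-s^{-\kappa}]$$
at distance at least $s^{-\kappa-C}$ from its spectrum. Elliptic estimates on balls of radius $s^{-C}$ turn the resulting $L^2$ bound into
\begin{equation}\label{inv}
\|\LL^{-1}f\|_{C^{j+1}}\leq s^{\kappa+C_j}\|f\|_{C^j},\qquad j\geq0 .
\end{equation}

Put $W_i=k_i^2a_i-\lambda^2\bar\rho$ and $\chi_0=\chi(|x|/r_*)$. The lowest eigenvalue of $-\Delta_x+W_0-\tau\chi_0\bar\rho$ is positive for $\tau=0$. Testing with the minimizer shows that it is nonpositive for $\tau=4s^{-\kappa}$. For some $\tau$ in between there is therefore $U_0>0$ with $\max U_0=1$ and
$$-\Delta_xU_0+W_0U_0=\sigma_0:=\tau\chi_0\bar\rho U_0 .$$
The maximum is attained in $\supp\chi_0$, since $W_0>0$ elsewhere. By Lemma \ref{lem4}(a), $|\nabla\log U_0|\leq Ck_0$. Hence (\ref{der}) holds for $U_0$, and
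\begin{equation}\label{low0}
U_0\geq e^{-C_0T}\quad\text{on }\supp\chi_0 .
\end{equation}

\emph{Step 3. The other waves.} Let $S_1=\{0\}$ and $S_i=\ell_{i-1}(\mathbb Z^m+\frac12e_1)$ for $2\leq i\leq I$. Since $s$ is even, $S_i\subset\Gamma_{i-1}\cap\ell_i\mathbb Z^m$. By (\ref{G2}) and (\ref{rho}), for $i\geq1$ we have
$$1\leq W_i\leq k_i^2,\qquad W_i\leq C(s/r_i)^2\quad\text{on }\{d_i\leq2r_i\}.$$
Let $U_i$ and $\sigma_i$ be given by Lemma \ref{lem4}(b) for $W_i$, $S_i$ and $\delta$. On $\{d_i\leq r_i\}$, Lemma \ref{lem4} gives
$$|\nabla\log U_i|\leq C\big(s/r_i+(\delta+\dist(x,S_i))^{-1}\big).$$
Each point of $\Gamma_i$ is joined to $S_i$ by at most $m+1$ segments in $\Gamma_i$, each of length at most $s^b\ell_i$. Since $s^{b+1}\ell_i/r_i=s^{3b/2+4}\leq T$, we may enlarge $C_0$ so that
\begin{equation}\label{low}
U_i\geq e^{-C_0T}\quad\text{on }\{d_i\leq r_i\}.
\end{equation}

Call a function \emph{negligible} if it and each of its derivatives are $O(e^{-MT})$ for every fixed $M$. For $0\leq i\leq I$ we have $W_i\geq ck_i^2$ and $\sigma_i=0$ on $\{d_i\geq R_i\}$. Moreover $k_iR_i/T\to\infty$. By Lemma \ref{lem4}(a) and (\ref{der}),
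\begin{equation}\label{neg}
U_i\text{ is negligible on }\{d_i\geq2R_i\}.
\end{equation}
By (\ref{frozen}), $(\rho-\bar\rho)U_i$ is then negligible on $\M$. Using (\ref{inv}), we obtain functions
$$u_i=U_i\cos k_i\theta_i+\text{negligible},\qquad\LL u_i=-\sigma_i\cos k_i\theta_i .$$

\emph{Step 4. Two almost constant solutions.} Let $\ell=\ell_I=s^{-m}$ and $S=\ell(\mathbb Z^m+\frac14e_1)\subset\Gamma_I$. For $z\in S$, let $Q_z$ be the cube of side $\ell$ centred at $z$. Let $\varphi_z$ be the multiple of $\chi(2|x-z|/\delta)$ with integral $1$. Acting in the variable $x$, define
$$\Pi f=\sum_z\varphi_z\int_{Q_z}f,\qquad\mathcal Rf=\mathcal G*(f-\Pi f),$$
where $\mathcal G$ is the Green function of $-\Delta_x$ on $\T^m$. Then $-\Delta_x\mathcal Rf=f-\Pi f$.

Let $\omega=\big(\ell/(\delta+\dist(x,S))\big)^{m-2}$. Note that $\omega\geq c$ and $\int_{Q_z}\omega\leq C\ell^m$. We claim that
\begin{equation}\label{R}
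|f|\leq\omega\quad\Longrightarrow\quad|\mathcal Rf|\leq C\ell\omega,\qquad\|\nabla_x\mathcal Rf\|_{L^1}\leq C\ell\log(1/\ell).
\end{equation}
Indeed, $|\nabla^j\mathcal G|\leq C|x|^{2-m-j}$, and
$$\mathcal Rf(x)=\sum_z\int_{Q_z}\!\int f(y)\varphi_z(y')\big(\mathcal G(x-y)-\mathcal G(x-y')\big)\,dy'\,dy .$$
For cubes within $C\ell$ of $x$, estimate the two terms separately; this gives $C\ell^2\omega(x)$. Each other cube contributes at most $C\ell^{m+1}|x-z|^{1-m}$, and these sum to $C\ell$. The gradient bound follows from
$$\|\nabla\mathcal G(\cdot-y)-\nabla\mathcal G(\cdot-y')\|_{L^1}\leq C\ell\log(1/\ell),\qquad y,y'\in Q_z .$$

Put $\mathcal B=\LL-\Delta_x$ and $v_j=(\mathcal R\mathcal B)^j1$. The operator $\mathcal R$ commutes with $\partial_\theta$. By (\ref{rho}) and (\ref{R}), $|\partial_\theta^\gamma v_j|\leq C_{j,\gamma}s^{(b-m)j}\omega$. Also
$$\LL\sum_{j=0}^Jv_j=\Pi\mathcal B\sum_{j=0}^{J-1}v_j+\mathcal Bv_J .$$
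By (\ref{inv}), we can fix $J$, depending on $\kappa$, so that $\|\LL^{-1}\mathcal Bv_J\|_{C^1}\leq s^{-m}$. Let
$$v=\sum_{j=0}^Jv_j-\LL^{-1}\mathcal Bv_J .$$
Then $\LL v$ is supported within $\delta$ of $S$. Each derivative of $\LL v$, and hence of $v$, is bounded by a power of $s$. Moreover $v\geq1/2$ where $\dist(x,S)\geq\ell/4$.

Construct $v'$ in the same way from $S'=\ell(\mathbb Z^m+\frac34e_1)$. The distance between $S$ and $S'$ is $\ell/2$, so
\begin{equation}\label{bulk}
\max(v,v')\geq\tfrac12\ \text{ on }\M,\qquad\|\nabla v\|_{L^1}+\|\nabla v'\|_{L^1}\leq Cs^{b-m}\log s .
\end{equation}
Put $S_{I+1}=S\cup S'$.

\smallskip
\emph{Step 5. The nodal set.} Let $\alpha_i=e^{-(C_0+2)iT}$ and
$$\mathbf f=(\alpha_0u_0,\dots,\alpha_Iu_I,\alpha_{I+1}v,\alpha_{I+1}v').$$
Consider $u=t\cdot\mathbf f$ with $t=(t_0,\dots,t_{I+2})\in[1,2]^{I+3}$. By (\ref{bulk}), $\mathbf f$ has no zeros. Apply Sard's theorem and the coarea formula to the hypersurface $\{t\cdot\mathbf f=0\}$ in $\M\times[1,2]^{I+3}$. They show that $0$ is a regular value of $u$ for almost every $t$, and that
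$$\int H^{n-1}(\{u=0\})\,dt\leq C\int_\M\frac{|\nabla\mathbf f|}{|\mathbf f|}.$$

For each $i$ we have $|\mathbf f|\geq c(\alpha_{I+1}+\alpha_iU_i|\cos k_i\theta_i|)$. So the mean of $\alpha_iU_i/|\mathbf f|$ over $\theta$ is at most $C\log(2+\alpha_{I+1}^{-1})\leq CT$. By (\ref{neg}), (\ref{bulk}) and the bounds for $\nabla\log U_i$,
$$\int_\M\frac{|\nabla\mathbf f|}{|\mathbf f|}\leq CT\sum_{i=0}^Ik_i\operatorname{vol}\{d_i\leq2R_i\}+Cs^{b-m}\log s .$$
The volume is $O(s^{I-m})$ for $i=0$ and $O(s^{-3(m-1)})$ for $i\geq1$. Also $T\leq s^{2b+1}$, $k_0=s^{2b+1}$ and $k_i\leq s^{m+2b+4}$. Hence, for a set of $t$ of measure at least $1/2$,
\begin{equation}\label{area}
H^{n-1}(\{u=0\})\leq Cs^{4b+2+I-m}.
\end{equation}

We impose one more condition on $t$. For $1\leq i\leq I+1$, every $z\in S_i$ and every choice of signs, we require
\begin{equation}\label{gen}
\Big|\sum_{l<i}\pm t_l\alpha_lU_l(z)\Big|\geq s^{-m^2-1}\sum_{l<i}\alpha_lU_l(z).
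\end{equation}
There are $O(s^{m^2})$ such conditions, and each excludes a set of measure $O(s^{-m^2-1})$. Fix $t$ such that (\ref{area}) and (\ref{gen}) hold and $0$ is a regular value of $u$.

\smallskip
\emph{Step 6. Removing the sources.} The function $F=\LL u$ is supported over $\supp\chi_0$ and over the closed balls $B(z,\delta)$ with $z\in S_i$. We verify the hypotheses of Lemma \ref{lem5} there, with $E=\sum_{l\leq I}\alpha_lU_l(x)$.

Let $z\in S_i$ and $|x-z|\leq\delta$. Since $z\in\Gamma_{i-1}$, (\ref{low0}) and (\ref{low}) give $E\geq e^{2T}\alpha_i$. The terms of $u$ with index at least $i$ are therefore $O(e^{-T}E)$, with all their derivatives. The same holds for their sources and for all negligible terms.

If $i\geq2$, the point $z$ is at distance at least $\ell_I/4$ from $S_1,\dots,S_{i-1}$. Thus $|\nabla\log U_l|\leq Ck_I$ on $B(z,\delta)$ for $l<i$. Since $k_I\delta=o(s^{-m^2-1})$, the inequality (\ref{gen}) holds at $x$ up to a factor $1/2$. Choose its signs to be those of $\cos k_l\theta_l$, and use $1-|\cos|\leq|\sin|$. We obtain
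$$|u|+\sum_l|\partial_lu|\geq cs^{-m^2-1}E .$$
Over $\supp\chi_0$ the same conclusions hold with $i=1$, by (\ref{low0}).

Consequently $q\geq s^{-C}E^2$ on $\supp F$. By (\ref{der}) and $\tau\leq4s^{-\kappa}$, on this set
$$|\partial^\gamma u|\leq s^{C_\gamma}E,\qquad|\partial^\gamma F|\leq s^{C_\gamma-\kappa}E .$$
Now fix $\kappa$ so large that Lemma \ref{lem5} makes $yu$ and $\log(\tilde\rho/\rho)$ of size $o(r_I)$ in $C^{4n}$. Add $\frac12\log(\tilde\rho/\rho)$ to $\psi$. The gradients of the datum are $O(1/r_I)$, so $\DD$ changes by $o(1)$ and the datum stays admissible.

The function $\tilde u$ is an exact eigenfunction of the corrected datum, with the same regular nodal set as $u$. The required bound follows from (\ref{area}) and (\ref{rho}).

\smallskip
\emph{Step 7. Simplicity.} Write $u$, $\rho$, $\LL$ for the corrected objects. Let $f\geq0$ be a nonzero smooth function supported in $\{u>0\}$. For small $\varepsilon>0$, put
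$$u_\varepsilon=u+\varepsilon f,\qquad\rho_\varepsilon=\rho-\frac{\varepsilon\LL f}{\lambda^2u_\varepsilon}.$$
Then $Lu_\varepsilon+\lambda^2\rho_\varepsilon u_\varepsilon=0$, and the nodal set is unchanged. If $\LL u'=0$, then
$$\lambda^2\frac d{d\varepsilon}\Big|_{\varepsilon=0}\int\rho_\varepsilon u'^2=-\int f\,\LL(u'^2/u)=-2\int fu\,|d(u'/u)|_{g_0}^2 .$$
By unique continuation for smooth coefficients, this semidefinite form on the eigenspace has kernel $\mathbb Ru$. By first order perturbation theory, all other branches of eigenvalues leave $\lambda^2$. So $\lambda^2$ is simple for small $\varepsilon$. We take $\varepsilon$ so small that $\psi$ again changes by $o(r_I)$ in $C^{4n}$. This defines $\psi^s$.
\end{proof}

The new channels are so thin that they hardly affect a fixed eigenfunction.

\begin{proposition}\label{prop2}
Let $f$ be a normalized eigenfunction of $(\beta,h,\psi)$ with a simple eigenvalue. For large $s$, the datum $(\beta^s,h^s,\psi^s)$ has a normalized eigenfunction $f^s$ with a simple eigenvalue, such that the eigenvalues converge and $f^s\to f$ in $C^1(\M)$. If $[0,\tau]$ consists of regular values of $f$, then, uniformly for $t\in[0,\tau]$,
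$$\int_{\{f^s=t\}}e^{h^s}dH^{n-1}\longrightarrow\int_{\{f=t\}}e^hdH^{n-1}.$$
\end{proposition}
\begin{proof}
By (\ref{G1}) and (\ref{amgm}), $e^{2h^s}\to e^{2h}$ in $L^{2m}(\T^m)$. The new coefficients $a_i^s$ and $\rho^s$ converge to the old ones in $L^1$. Moreover $|\partial_\theta^\gamma\rho^s|\leq C\rho^s$ for $|\gamma|\leq4n$.

Let $\phi$ be a normalized eigenfunction of the new datum with bounded eigenvalue $\Lambda$. We show that $\phi$ is bounded in $C^{1,1/2}(\M)$, uniformly in $s$. The functions $\phi_\gamma=\partial_\theta^\gamma\phi$ satisfy
\begin{equation}\label{diff}
\Delta_x\phi_\gamma=-\sum a_i^s\partial_i^2\phi_\gamma-\Lambda\,\partial_\theta^\gamma(\rho^s\phi).
\end{equation}
Hence, for $|\gamma|\leq4n$,
$$\int|\nabla_x\phi_\gamma|^2+\sum_i\int a_i^s(\partial_i\phi_\gamma)^2\leq C\sum_{\gamma'\leq\gamma}\int\rho^s\phi_{\gamma'}^2 .$$
The set where some $G_l$ exceeds $2$ has measure $o(1)$. H\"older's inequality and the Sobolev inequality in $x$ therefore give, for every smooth $y$,
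$$\int\rho^sy^2\leq C\int a_i^sy^2+o(1)\int\big(|\nabla_xy|^2+y^2\big).$$
Apply this to $y=\partial_i\phi_\gamma$ and absorb the last term. By induction, all $\phi_\gamma$ with $|\gamma|\leq4n$ are bounded in $L^2(\M)$. Those with $|\gamma|\leq3n$ are then bounded in $L^2(\T^m)$, uniformly in $\theta$.

Now use (\ref{diff}) on each slice $\T^m\times\{\theta\}$. Since $\rho^s$ is bounded in $L^{2m}$, each application lowers the reciprocal Lebesgue exponent by at least $1/m$ and costs two $\theta$-derivatives. After at most $m$ steps, the $\phi_\gamma$ with $|\gamma|\leq2$ are bounded in $W^{2,2m}(\T^m)\subset C^{1,1/2}(\T^m)$. This proves the bound for $\phi$.

Thus orthonormal eigenfunctions with bounded eigenvalues subconverge in $C^1$ to orthonormal eigenfunctions of the old datum. By the min--max principle, the upper limit of the $j$-th new eigenvalue is at most the $j$-th old one. Together these facts show that every eigenvalue converges, and the first assertion follows.

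The level sets $\{f^s=t\}$ converge in $C^1$, so they satisfy a uniform trace inequality from $W^{1,1}(\M)$ to $L^1$. By (\ref{G1}), the integrals of $G_i-1$ over them tend to zero. Now (\ref{amgm}) gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Start from the zero datum and apply Proposition \ref{prop1} repeatedly. At stage $j$ we obtain an eigenfunction $f_j$ with a simple eigenvalue $\mu_j^2$. By the last inequality in (\ref{par}), for large $s$ there are $\tau_j>0$ and $P_j$ with
$$2P_j\leq\min\big(1/j,\,(2\mu_j)^{-(1-\epsilon)N}\big),$$
such that $[0,\tau_j]$ consists of regular values of $f_j$ and
\begin{equation}\label{keep}
\max_{0\leq t\leq\tau_j}\int_{\{f_j=t\}}e^hdH^{n-1}<P_j .
\end{equation}
By Proposition \ref{prop2}, we can take $s$ so large at every later stage that these properties persist. That is, every later datum has an eigenfunction, still called $f_j$, with a simple eigenvalue in $(\mu_j^2/4,4\mu_j^2)$, with regular values $[0,\tau_j]$, and satisfying (\ref{keep}).

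By Lemmas \ref{lem1} and \ref{lem2}, a subsequence of these weighted tori converges to a compact $\RCD(-1,N)$ space $X$. By a diagonal argument, each $f_j$ converges uniformly to an eigenfunction $u_{\lambda_j}$ on $X$, with $\mu_j/2\leq\lambda_j\leq2\mu_j$.

Let $0<t\leq\tau_j$ and $\zeta=\min((f_j)_+/t,1)$. On each torus from stage $j$ on, the coarea formula and (\ref{keep}) give
$$\int|d\zeta|_g\,d\mm\leq2\int e^h|\nabla\zeta|\,dx\,d\theta\leq2P_j .$$
By Lemma \ref{lem1}(d), the function $\min((u_{\lambda_j})_+/t,1)$ has total variation at most $2P_j$. Letting $t\to0$, we get
$$|Z_{\lambda_j}|\leq2P_j\leq\lambda_j^{-(1-\epsilon)N}.$$
Finally $|Z_{\lambda_j}|\leq1/j$, so Theorem \ref{th1} forces $\lambda_j\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write the torus of stage $j$ as $(\M,g,e^{-V}dv_g)$. Following Lott \cite{Lot}, give $M_j=\M\times S^{N-n}$ the metric
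$$g+\varepsilon^2e^{-2V/(N-n)}g_{S^{N-n}}.$$
Its Ricci tensor has no mixed terms and equals $\Ric_N$ along $\M$. Since $N-n\geq2$, it is positive along the spheres for small $\varepsilon$. The function $f_j$ lifts to an eigenfunction with the same eigenvalue. Its nodal measure divided by $\operatorname{Vol}(M_j)$ is at most $2P_j/\mm(\M)\leq2P_j$.
\end{proof}

\section{Nodal sets with interior points}
We now place the channels in slabs that accumulate on a hypersurface. Each wave crosses its own slab with little loss and decays rapidly in the next one.

\begin{proof}[Proof of Theorem \ref{th3}]
Take $m=5$, $I=1$, $N=8$ and $\nu=1/112$. Then $p=1$, $n=7$ and $\eta=1/(4A)$. Write $x=(x_1,x')$ with $|x_1|\leq1/2$. With $s_j=2^j$, put
$$y_j=\tfrac14-s_j^{-1},\quad\ell_j=s_j^{-2},\quad R_j=s_j^{-7},\quad r_j=s_j^{-119},\quad k_j=s_j^{120},\quad T_j=s_j^{118}.$$
Let $j_0$ be large and $J>j_0$. The constants $c,C,C_0$ below depend on none of $j,j_0,J$. Define the slabs
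$$\Omega_{j_0}=\{|x_1|\leq y_{j_0+1}\},\qquad\Omega_j=\{y_j\leq|x_1|\leq y_{j+1}\}\quad(j>j_0).$$
Let $(j)\in\{0,1\}$ be the parity of $j$.

Start from the zero datum. For $j_0<j\leq J$, open a channel in the circle $(j)$ along
$$\Gamma_j=\{y_j+\ell_j\leq|x_1|\leq y_{j+1}-\ell_j,\ x'\in\ell_j\mathbb Z^4\}.$$
The function $G_j-1$ is supported in the interior of $\Omega_j$, so Lemma \ref{lem3} gives $\DD\leq C/s_j$ there. Put $a^{(j)}=G_j^{-2\nu}$, and set $G_j=1$ for all other $j$.

Also add to $\beta_{(j_0)}$ a cutoff $\beta(x_1)$ at scale $\ell_{j_0}$. It is supported in $\Omega_{j_0}$, takes values in $[0,\log k_{j_0}]$, and equals $\log k_{j_0}$ for $|x_1|\leq y_{j_0+1}-\ell_{j_0}$. Put $a^{(j_0)}=e^{-2\beta}$.

Let
$$W_j=k_j^2a^{(j)}-\lambda^2(G_{j-1}G_jG_{j+1})^{2\eta}.$$
Adjacent slabs use different circles. So on $\Omega_j$ and its neighbours,
$$\LL\big(U(x)\cos k_j\theta_{(j)}\big)=(\Delta_xU-W_jU)\cos k_j\theta_{(j)}.$$
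For $j=J$ this also holds on all of $\{|x_1|\geq y_J\}$.

Choose $\lambda^2$ to be the ground state energy for $j=j_0$. Thus $\Delta_xU_{j_0}=W_{j_0}U_{j_0}$ with $U_{j_0}>0$ and $\max U_{j_0}=1$. By (\ref{G2}), $G_j^{2\eta}\leq Cs_j$. Hence $c/s_{j_0}\leq\lambda^2\leq C$. Note that $\lambda$ and $U_{j_0}$ do not depend on $J$.

For $j>j_0$ we have $1\leq W_j\leq k_j^2$. Let $U_j$ be given by Lemma \ref{lem4}(b), with $\delta=1/k_j$ and with sources at the points of $\Gamma_j$ where $|x_1|=y_j+\ell_j$. We claim that, for $j_0\leq j\leq J$,
\begin{align}
U_j&\geq e^{-C_0T_j}&&\text{if }\dist(x,\Omega_j)\leq2\ell_j,\label{a}\\
U_j&\leq Ce^{-cs_jT_j}&&\text{if }\dist(x,\Omega_j)\geq2^{-j-4}.\label{b}
\end{align}

Outside $\Omega_j$ we have $W_j\geq k_j^2/2$, so Lemma \ref{lem4}(a) gives (\ref{b}). For (\ref{a}), note that $|\nabla\log U_j|\leq Ck_j$ everywhere. A displacement of $C\ell_j$ thus changes $\log U_j$ by at most $CT_j$. For $j>j_0$ we have $W_j\leq Cr_j^{-2}$ within $r_j$ of $\Gamma_j$. Along a segment, starting from its source, $\log U_j$ therefore changes by at most $C/(s_jr_j)+C\log s_j\leq CT_j$. For $j=j_0$, the maximum of $U_j$ lies in $\Omega_j$, and $|\nabla\log U_j|\leq C/\ell_j$ where $|x_1|\leq y_{j+1}-2\ell_j$. This proves (\ref{a}).

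Let $\zeta_j(x_1)$ be a cutoff that equals $1$ within $2^{-j-4}$ of $\Omega_j$ and vanishes beyond distance $2^{-j-3}$. The only exception is that $\zeta_J=1$ on all of $\{|x_1|\geq y_J\}$. Put $\alpha_{j_0}=1$, $\alpha_{j+1}=e^{-(C_0+1)T_j}\alpha_j$, and
$$u=\sum_{j=j_0}^J\alpha_j\zeta_jU_j\cos k_j\theta_{(j)} .$$
The $j$-th term fails to solve the equation only in two kinds of places.

The first consists of its sources and of the part of $\supp\nabla\zeta_j$ in $\Omega_{j-1}$. There only the terms $j-1$ and $j$ are present, $\zeta_{j-1}=1$, and $\alpha_{j-1}U_{j-1}\geq e^{T_{j-1}}\alpha_j$ by (\ref{a}).

The second is the part of $\supp\nabla\zeta_j$ in $\Omega_{j+1}$. There $\zeta_{j+1}=1$. The ratio $T_{j+1}/T_j$ is constant. So for large $j_0$, (\ref{a}) and (\ref{b}) show that $\alpha_{j+1}U_{j+1}$ exceeds the amplitude of every other term by a factor $e^{T_j}$.

In both cases one term dominates and solves the equation exactly. Let $E$ be its amplitude. By (\ref{der}), Lemma \ref{lem5} applies with $s=s_j$ and $\varepsilon=s_j^Ce^{-T_{j-1}}$. For large $j_0$ we obtain a datum with $\psi=\frac12\log(\tilde\rho/\rho)$ and an exact eigenfunction $\tilde u$, with $|u|/2\leq|\tilde u|\leq2|u|$. The correction changes $\DD$ by at most $s_j^Ce^{-T_{j-1}}$ at these points.

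Fix $j_0$ and let $J\to\infty$. Then $\sup\DD$ is bounded independently of $J$. By (\ref{G1}), so is $\int(e^{10h}+\beta_0+\beta_1)\,dx$. The $L^2$ norm of $\tilde u$ is bounded below, since $u=U_{j_0}\cos k_{j_0}\theta_{(j_0)}$ on $\{|x_1|\leq1/8\}$. On $\{|x_1|\geq1/4\}$ the metric is flat and $|\tilde u|\leq2\alpha_J\to0$.

By Lemmas \ref{lem1} and \ref{lem2}, a subsequence converges to a compact $\RCD(K,8)$ space for some $K$. It carries a normalized eigenfunction that vanishes on a ball of radius $1/4$. Rescaling the distance gives $K=-1$.
\end{proof}

\end{document}
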